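# Common Learning of Hidden Markov Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Several agents watch one Hidden Markov Chain (HMC), each through her own signals, and try to tell which of finitely many HMCs it is. They learn it *commonly* if its identity becomes approximate common knowledge. Cripps, Ely, Mailath and Samuelson proved that individual learning implies common learning for independent signals from finite sets. For HMCs this can fail, and their positive results require either public resets or well-separated parameters. We prove that the implication holds whenever the hidden chain is irreducible and the private signals are noisy, for instance when they have full support or may be lost. The public signals may be arbitrary. For such systems common learning is exponentially fast and can be decided in polynomial time. Without public signals it is as fast as individual learning. Neither hypothesis can be dropped. Without noise, common learning is undecidable, even for two agents and an irreducible aperiodic chain.

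## 1 Introduction

Hidden Markov Chains (HMCs) model random systems whose state is seen only through signals. Often there are several observers, each with her own sensor. If they must act together, each needs to be confident about the system, confident that the others are confident, and so on.

Consider two agents and an unknown parameter $\theta\in\{1,2\}$. At every step, with probability $1/2$, a message containing $\theta$ is sent. It reaches each agent immediately, or one step later, or at both times. An agent sees only whether something has arrived, and its content. Both agents soon know $\theta$. Yet an agent whose first message arrives at time $t$ must allow that the other's arrives later. This doubt propagates, and $\theta$ never becomes approximate common knowledge (Example 7).

We address the following question: when do agents who can each identify an HMC also identify it commonly? Two kinds of learning have to be kept apart.

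1. *Individual learning* asks that each agent's posterior of the true parameter tend to $1$. This is the distinguishability problem for HMCs. Kiefer and Sistla [10] showed that it is decidable in polynomial time and that the error decays exponentially.
2. *Common learning* [5] asks that for every $q<1$ the true parameter become common $q$-belief, with probability tending to $1$. This involves beliefs of all orders. A very unlikely history in which one agent is unsure can destroy common belief in all histories.

Cripps, Ely, Mailath and Samuelson proved that the two notions coincide for independent, identically distributed (i.i.d.) signals from finite sets [5]. They then studied HMCs [6], and gave a counterexample and two sufficient conditions. To the best of our knowledge, it has remained open whether the notions coincide for all ergodic HMCs whose signals have full support. We show that they do, under a weaker hypothesis. In the example above, common learning is restored if each arrival is lost with any fixed probability in $(0,1)$.

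Our starting point is the key idea of [10]. A uniform gap on short blocks of observations turns an observation sequence into a random walk with bounded steps, and Azuma's inequality makes the error exponentially small. We use this exponent as a budget.

We cut a history of length $T$ into long pieces and condition on the hidden states at the cuts. The pieces become independent, so hypercontractivity shows that doubt shrinks when it passes from one agent to another. Undoing the conditioning costs a factor $e^{\eta T}$, where $\eta$ is small if the pieces are long. The exponent of [10] pays for this factor.

Public signals cause a further difficulty. Given these signals, some hidden states at the cuts are exponentially unlikely. We show that the possible costs cluster around boundedly many values, and we work at a scale between the clusters.

**Main Contributions.**

- For irreducible chains with noisy private signals, common learning is equivalent to individual learning, and hence decidable in polynomial time. Neither hypothesis can be dropped (Section 3).
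- Without noise, common learning is undecidable, even for irreducible aperiodic chains (Section 3).
- For irreducible noisy systems we prove two error bounds.
  1. Common $(1-e^{-\gamma T})$-belief holds with probability at least $1-e^{-\gamma T}$, for some $\gamma>0$ (Section 4.3).
  2. Without public signals, common $q$-belief fails at most $1+o(1)$ times as often as individual $q'$-belief, for any $q<q'<1$ (Section 4.4).
- We derive distributed monitors whose alarms are coordinated on every history (Section 6).

Proofs omitted from the main text are in the appendix.

**Related Work.** The closest work is [6]. One of its sufficient conditions is a public signal that announces a reset of the hidden chain. The other requires the parameters to be far apart in a relative-entropy sense. Our theorem needs neither. It contains the two-agent theorem of [5]. It does not contain the reset theorem of [6], which needs no noise.

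Frick, Iijima and Ishii [7] showed that, for i.i.d. signals with full support, common and individual learning have the same exponential rate. Theorem 14 extends this to HMCs and compares the probabilities themselves.

Common $q$-belief and evident events are due to Monderer and Samet [11]. The propagation of doubt is the infection argument of [13, 12]. That uncertain timing obstructs common knowledge and common learning is known from [9, 14], and our negative examples build on this.

The polynomial-time test of [10] rests on Chen and Kiefer [4]. The hypercontractive inequality is due to Ahlswede and Gács [1]. Lemma 15 is a semigroup version of the theory of transition classes in symbolic dynamics [3, 2].

## 2 Definitions

**Systems.** A *system* has agents $1,\dots,n$ with $n\ge2$, finite signal sets $\Sigma_1,\dots,\Sigma_n$, and a finite parameter set $\Theta$ with a positive prior. Each $\theta\in\Theta$ specifies a finite Markov chain and, for each state, a distribution on *profiles* in $\Sigma_1\times\dots\times\Sigma_n$. At each step the current state emits a profile, and then the chain moves. Agent $i$ sees the $i$th component. We call $\theta$ *irreducible* if its chain is irreducible. The initial distribution is arbitrary. In decision problems, the nonzero probabilities are listed explicitly as rational numbers.

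Fix a horizon $T$, and let $X_i\in\Sigma_i^T$ be the *history* of agent $i$. An *outcome* is a tuple $(\theta,x_1,\dots,x_n)$ of positive probability. We write $\Pr$ for the joint law and $\mathcal P_\theta$ for the law given $\theta$. We also write $\theta$ for the event that the parameter is $\theta$.

**Beliefs.** For a set $F$ of outcomes and $q\in(0,1)$, let $\mathit{Bel}^q(F)$ be the set of outcomes at which $\Pr(F\mid X_i)\ge q$ holds for every $i$. The iterates of $\mathit{Bel}^q$ on $F$ decrease from the first one on. Their intersection $\mathit{Com}^q(F)$ is the event that $F$ is *common $q$-belief*. As there are finitely many outcomes,

$$\mathit{Com}^q(F)=\mathit{Bel}^q(\mathit{Com}^q(F))\subseteq \mathit{Bel}^q(F).\tag{1}$$

An event $E$ is *$q$-evident* if $E\subseteq\mathit{Bel}^q(E)$. By monotonicity, every $q$-evident subset of $F$ is contained in $\mathit{Com}^q(F)$. The parameter $\theta$ is *commonly learned* if for every $q<1$ we have $\mathcal P_\theta(\mathit{Com}^q(\theta))\to1$ as $T\to\infty$.

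**Distinguishability.** Agent $i$ *distinguishes* $\theta$ from $\theta'$ if for every $\varepsilon>0$ there are $T$ and $W\subseteq\Sigma_i^T$ with

$$\mathcal P_\theta(X_i\in W)\ge1-\varepsilon\quad\text{and}\quad\mathcal P_{\theta'}(X_i\in W)\le\varepsilon.$$

Call $\theta$ *identifiable* if every agent distinguishes it from every other parameter.

An agent's view is an HMC in the sense of [10], after storing her signal in the state and adding an initial state. We use two results from there.

- Distinguishability is decidable in polynomial time [10, Theorem 3].
- If it holds, there is $c>0$ such that for all large $T$ some $W\subseteq\Sigma_i^T$ achieves $\varepsilon=e^{-cT}$ [10, Theorem 5].

**Noise.** Fix $\theta$, and regard the signal sets as disjoint. Link two signals if they occur together in a profile that some state can emit. The connected components are the *public signals* of $\theta$. At each step all agents' signals lie in the same component. So under $\mathcal P_\theta$ the *public history* $Z$ of these components is a function of each $X_i$.

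Let $s$ be a state that can emit the public signal $a$, and let $i\ne j$. Let $G_{ij}(s,a)$ be the bipartite graph formed by the pairs of signals in $a$ that $s$ can send to $i$ and $j$ together. It has no isolated vertices. We call $\theta$ *noisy* if:

- **(N1)** every graph $G_{ij}(s,a)$ is connected;
- **(N2)** whenever two states can emit $a$, each agent has a signal in $a$ that both states can send to her.

**Example 1.** A parameter is noisy in each of the following cases.

- Every state emits every profile with positive probability.
- Each signal consists of a part shared by all agents and a private part. In any possible profile, replacing one agent's private part by a blank gives a profile that the same state can emit.
- There are two agents and one state, so the signals are i.i.d. with arbitrary support. ∎

## 3 Decidability of the Common Learning Problem

We begin with the easy implication.

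**Proposition 2.** *If $\theta$ is commonly learned, then it is identifiable.*

*Proof.* Let $W$ be the set of histories at which agent $i$ gives $\theta$ probability at least $q$. By (1), $\mathcal P_\theta(X_i\in W)\to1$. For $\theta'\neq\theta$ we have $\Pr(\theta')\,\mathcal P_{\theta'}(X_i\in W)\le1-q$. Take $q$ close to $1$. ∎

Our main result is a converse. It assumes nothing about the other parameters.

**Theorem 3.** *Let $\theta$ be irreducible and noisy. Then $\theta$ is commonly learned if and only if it is identifiable. One can decide in polynomial time whether this is the case.*

*Proof.* The equivalence follows from Proposition 2 and Theorem 13 below. Identifiability amounts to $n(|\Theta|-1)$ distinguishability tests. ∎

Both hypotheses are needed. To show this we use Rubinstein's argument [13] in the following form.

**Lemma 4.** *Let $n=2$ and $\delta>0$, and let $\tau_i\in\mathbb N\cup\{\infty\}$ be a function of $X_i$. Suppose that for $\{i,j\}=\{1,2\}$:*

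- *$\Pr(\theta\mid X_i)\le1/2$ whenever $\tau_i=\infty$;*
- *$\Pr(\tau_j>\tau_i\mid X_i)\ge\delta$ whenever $\tau_i<\infty$.*

*Then $\mathit{Com}^q(\theta)=\emptyset$ for all $q>\max\{1/2,1-\delta\}$.*

*Proof.* Otherwise choose an outcome in $\mathit{Com}^q(\theta)$ and an agent $i$ that maximize $\tau_i$. By (1), this maximum is finite. At the chosen outcome, agent $i$ gives $\mathit{Com}^q(\theta)$ probability at most $\Pr(\tau_j\le\tau_i\mid X_i)\le1-\delta$. This contradicts (1). ∎

**Example 5.** Let $\theta\in\{1,2\}$ be uniform. The chain starts in a state that sends blanks to both agents. At each step it moves with probability $1/4$ to an absorbing state. There each agent independently receives $\theta$ or a blank, with probability $1/2$ each. Both parameters are noisy and identifiable, but not irreducible.

Let $\tau_i$ be the time of agent $i$'s first nonblank signal. Given a history with $\tau_i=t$, the probability that absorption happened at time $s\in\{2,\dots,t\}$ is proportional to $(3/4)^s(1/2)^{t-s}$. Hence $s=t$ has probability at least $1/3$. Lemma 4 applies with $\delta=1/6$, and common learning fails. ∎

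Without noise, no effective criterion exists.

**Theorem 6.** *It is undecidable whether a given parameter is commonly learned. This holds even for two agents, two identifiable parameters, and an irreducible aperiodic chain that is the same for both parameters.*

The proof lets a probabilistic automaton control the probability that a message is delayed.

**Example 7.** Take the system from the introduction, with a uniform prior and the three modes of delivery equally likely and independent across agents. It is the special case of the construction for Theorem 6 in which the automaton has no letters and rejects the empty word. So common learning fails, although signals more than one step apart are independent given $\theta$. If each arrival is independently lost with a fixed probability in $(0,1)$, the parameters become noisy, and Theorem 3 gives common learning. ∎

## 4 Evident Events

In this section we construct evident events of high probability. Section 4.1 defines them, and Section 4.2 analyzes one step of the definition. Sections 4.3 and 4.4 give the error bounds.

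We fix an irreducible, noisy and identifiable parameter $\theta$ whose chain has $k$ states.

### 4.1 Keeping Track of Doubt

The exponential bound of [10] has the following consequence.

**Lemma 8.** *There is $c_0>0$ such that for all large $T$ and all $i$,*

$$\mathcal P_\theta\big(\Pr(\theta\mid X_i)<1-e^{-c_0T}\big)\le e^{-2c_0T}.$$

Let $q,\varepsilon>0$ satisfy $q+n\varepsilon\le1$. For a set $V$ of histories of an agent $j\ne i$, put

$$N_i(V):=\{x:\ \mathcal P_\theta(X_i=x)>0,\ \ \mathcal P_\theta(X_j\in V\mid X_i=x)>\varepsilon\}.$$

Define the *doubt sets*

$$D_i^0:=\{x:\Pr(\theta\mid X_i=x)<q+n\varepsilon\},\qquad D_i^{r+1}:=D_i^0\cup\bigcup_{j\ne i}N_i(D_j^r).$$

They increase with $r$, so they stabilize at sets $D_i$.

**Lemma 9.** *Let $E$ be the event that the parameter is $\theta$ and $X_i\notin D_i$ for all $i$. Then $\Pr(E\mid X_i=x)\ge q$ for every possible history $x\notin D_i$. Hence $E\subseteq\mathit{Com}^q(\theta)$.*

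*Proof.* Such an $x$ lies neither in $D_i^0$ nor in any $N_i(D_j)$. Therefore

$$\Pr(E\mid X_i=x)\ge(q+n\varepsilon)\big(1-(n-1)\varepsilon\big)\ge q.$$

So $E$ is a $q$-evident subset of $\theta$. ∎

It remains to show that the sets $D_i$ are unlikely. We do this separately for each public history $z$. Write $\mu:=\mathcal P_\theta(\cdot\mid Z=z)$. For sets $U,V$ of histories of agents $i,j$, we abbreviate $\mu(X_i\in U)$ to $\mu(U)$ and $\mu(X_i\in U,X_j\in V)$ to $\mu(U\times V)$.

An *$m$-cutting* is a partition of $\{1,\dots,T\}$ into intervals of length at most $m$, called *pieces*. Its *skeleton* consists of the hidden states at the first time of each piece and at time $T+1$. We consider only skeletons $\sigma$ with $\mu(\sigma)>0$. The *cost* of $\sigma$ is $-\frac1T\log\mu(\sigma)$.

The following proposition, proved in Section 5, controls these costs.

**Proposition 10.** *For every $\eta>0$ there are $m$ and $\gamma_1>0$ such that the following holds for all large $T$. Outside a set of $\mathcal P_\theta$-probability at most $e^{-\gamma_1T}$, every public history has an $m$-cutting with at most $\eta T$ pieces for which the costs of all skeletons lie in a union of $k$ intervals of length $\eta$.*

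### 4.2 One Round of Doubt

We need the following inequality.

**Lemma 11** (Ahlswede and Gács [1]). *Fix finitely many laws of pairs of finite-valued random variables, each supported on a connected bipartite graph. There is $\kappa\in(0,1/2]$ with the following property. If $(Y_1,Y_1'),\dots,(Y_h,Y_h')$ are independent and each has one of these laws, then for all sets $U,V$,*

$$\mathbb P(Y\in U,\,Y'\in V)\le\mathbb P(Y\in U)^{1/2}\,\mathbb P(Y'\in V)^{1/2+\kappa}.$$

Conditioning on a skeleton makes this lemma applicable.

**Proposition 12.** *For every $m$ there is $\kappa\in(0,1/2]$, independent of $T$ and $z$, with the following property. Take an $m$-cutting and $w>0$. Let $\ell$ be the total $\mu$-probability of the skeletons with $\mu(\sigma)<w$. Then for all $i\ne j$ and every set $V$ of histories of agent $j$,*

$$\mu(N_i(V))\le\frac{4\,\mu(V)}{\varepsilon^2}\left(\frac{\mu(V)}{w}\right)^{2\kappa}+\frac{2\ell}{\varepsilon}.$$

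*Proof.* Let $\mu_\sigma$ be $\mu$ conditioned on the skeleton $\sigma$. By the Markov property, the signals in different pieces are independent under $\mu_\sigma$. Their law in a piece depends only on the public word of the piece and its two end states. So only finitely many laws occur.

We check that in each piece the signal strings of $i$ and $j$ have connected support. Fix a possible hidden path through the piece. Given this path, the support is the product of the graphs $G_{ij}(s_t,z_t)$. This product is connected by (N1): one can walk in any one coordinate while going back and forth along a fixed edge in the others. By (N2), the products belonging to two paths share a string of agent $i$. Hence their union over all paths is connected.

Let $\kappa$ be given by Lemma 11, and put $U:=N_i(V)$. If $\mu(\sigma)\ge w$, then $\mu_\sigma(V)\le\mu(V)/w$. By Lemma 11 and the Cauchy–Schwarz inequality,

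$$\begin{aligned}
\mu(U\times V)&\le\ell+\Big(\frac{\mu(V)}w\Big)^{\kappa}\sum_\sigma\mu(\sigma)\sqrt{\mu_\sigma(U)\,\mu_\sigma(V)}\\
&\le\ell+\Big(\frac{\mu(V)}w\Big)^{\kappa}\sqrt{\mu(U)\,\mu(V)}.
\end{aligned}$$

Since $X_i$ determines $Z$, the definition of $U$ gives $\mu(U\times V)\ge\varepsilon\mu(U)$. So one of the two summands is at least $\varepsilon\mu(U)/2$. Solving for $\mu(U)$ in either case gives the bound. ∎

The exponent $\kappa$ may be tiny when $m$ is large. This does no harm, because the base $\mu(V)/w$ will be exponentially small in $T$.

### 4.3 Exponential Error Bounds

**Theorem 13.** *Let $\theta$ be irreducible, noisy and identifiable. There is $\gamma>0$ such that for all large $T$,*

$$\mathcal P_\theta\big(\mathit{Com}^{1-e^{-\gamma T}}(\theta)\big)\ge1-e^{-\gamma T}.$$

*Proof.* Take $c_0$ from Lemma 8, and put $c_l:=20^{-l}c_0$ for $l=0,\dots,k$. Choose $\eta>0$ with $\eta(1+\log k)<c_k$. Take $m,\gamma_1$ from Proposition 10 and $\kappa$ from Proposition 12. Set

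$$\gamma_0:=\kappa c_k/2,\qquad\varepsilon:=e^{-\gamma_0T},\qquad q:=1-(n+1)\varepsilon.$$

Then $q+n\varepsilon\le1-e^{-c_0T}$, so Lemma 8 gives $\mathcal P_\theta(X_i\in D_i^0)\le e^{-2c_0T}$.

Call $z$ *typical* if it has a cutting as in Proposition 10 and $\mu(D_i^0)\le e^{-c_0T}$ for all $i$. By Markov's inequality, $Z$ is atypical with probability at most $e^{-\gamma_1T}+ne^{-c_0T}$. Fix a typical $z$.

The $k+1$ intervals $[c_l/4,\,4c_l]$ are at distance at least $c_k>\eta$ from each other. So an interval of length $\eta$ meets at most one of them. Hence there is $c\in\{c_0,\dots,c_k\}$ such that no skeleton has its cost in $[c/4,\,4c]$.

Put $w:=e^{-cT/4}$. A skeleton with $\mu(\sigma)<w$ then has $\mu(\sigma)<e^{-4cT}$. For large $T$ there are at most $k^{\eta T+1}\le e^{cT}$ skeletons. Thus $\ell\le e^{-3cT}$.

Suppose that $\mu(V)\le2e^{-cT}$. Since $\varepsilon^{-2}\le e^{\kappa cT}$, Proposition 12 gives

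$$\mu(N_i(V))\le16\,e^{-cT-\kappa cT/2}+2e^{-2cT}\le\frac{e^{-cT}}n.$$

The last step holds for all $T$ beyond a bound that does not depend on $z$.

We have $\mu(D_i^0)\le e^{-cT}$. By induction on $r$, it follows that $\mu(D_i^r)\le2e^{-cT}$ for all $i$ and $r$. So $\mu(D_i)\le2e^{-c_kT}$. Averaging over $z$, the event $E$ of Lemma 9 satisfies

$$\mathcal P_\theta(E)\ge1-e^{-\gamma_1T}-ne^{-c_0T}-2ne^{-c_kT}.$$

Any positive $\gamma<\min\{\gamma_0,\gamma_1\}$ has the required property. ∎

### 4.4 Systems Without Public Signals

Suppose that $\theta$ has only one public signal, so that $Z$ is constant. This is the case under full support. Then higher-order doubt is negligible compared with first-order doubt. We write $\neg$ for the complement of an event.

**Theorem 14.** *Let $\theta$ be irreducible, noisy and identifiable, with only one public signal. There is $\gamma>0$ such that for all $0<q<q'<1$ and all large $T$,*

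$$\mathcal P_\theta(\neg\mathit{Bel}^q(\theta))\le\mathcal P_\theta(\neg\mathit{Com}^q(\theta))\le(1+e^{-\gamma T})\,\mathcal P_\theta(\neg\mathit{Bel}^{q'}(\theta)).$$

*Proof.* The first inequality follows from (1). For the second, note that $\mu=\mathcal P_\theta$.

Along each residue class modulo the period, the powers of an irreducible stochastic matrix converge. An entry that is positive for some power in the class has a positive limit. So some $\lambda_*>0$ bounds from below all positive entries of all powers of the transition matrix, and all positive initial probabilities.

Cut time into pieces of length $m$, the last possibly shorter. Choose $m$ so that, for large $T$, every skeleton has probability at least $\lambda_*^{T/m+2}\ge e^{-c_0T}$. Proposition 12 then applies with $w=e^{-c_0T}$ and $\ell=0$.

Set $\gamma:=\kappa c_0/2$ and $\varepsilon:=e^{-\gamma T}$. For large $T$ we have $q+n\varepsilon\le q'\le1-e^{-c_0T}$. So $\beta:=\max_i\mu(D_i^0)\le e^{-2c_0T}$ by Lemma 8. If $\mu(V)\le2\beta$, then for large $T$,

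$$\mu(N_i(V))\le16\,\beta\,e^{2\gamma T-2\kappa c_0T}\le\beta e^{-\gamma T}/n^2.$$

By induction, $\mu(D_i^r\setminus D_i^0)\le\beta e^{-\gamma T}/n$ for all $i$ and $r$. Lemma 9 now gives

$$\mathcal P_\theta(\neg\mathit{Com}^q(\theta))\le\mathcal P_\theta(\exists i:X_i\in D_i^0)+\beta e^{-\gamma T}.$$

Both $\beta$ and the first summand are at most $\mathcal P_\theta(\neg\mathit{Bel}^{q'}(\theta))$. ∎

## 5 Cutting Public Histories

In this section we prove Proposition 10. We use only that $\theta$ is irreducible.

Let $\iota$ be the initial distribution. For a public signal $a$, let $M_a(s,s')$ be the probability that state $s$ emits $a$ and moves to $s'$. For a word $v$, let $M_v$ be the corresponding matrix product, and let $R_v$ be the Boolean matrix of its positive entries. Let $\lambda$ be the least positive entry of $\iota$ and the matrices $M_a$. The positive entries of $M_v$ lie in $[\lambda^{|v|},1]$. If the pieces of $z$ carry the words $v_1,\dots,v_h$, then

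$$\mathcal P_\theta\big(Z=z,\ \text{skeleton }(s_0,\dots,s_h)\big)=\iota(s_0)\prod_{l=1}^hM_{v_l}(s_{l-1},s_l).\tag{2}$$

For a Boolean matrix $J$ with $J^2=J$, call a state $x$ *recurrent* if $J(x,x)=1$. Such a $J$ is a transitive relation, and $J=J^{k+1}$. A path of length $k+1$ repeats a state, so

$$J(s,t)=1\iff J(s,x)=J(x,t)=1\text{ for some recurrent }x.\tag{3}$$

The next lemma provides a word whose occurrences sort hidden paths into classes that cannot split.

**Lemma 15.** *There is a nonempty word $u$ such that $J:=R_u$ is nonzero, $J^2=J$, and:*

*(a) on the recurrent states, $J$ is an equivalence relation $\sim$;*

*(b) if $g=JR_vJ$ for a possibly empty word $v$, and $x,\tilde x,y,\tilde y$ are recurrent with $x\sim\tilde x$ and $g(x,y)=g(\tilde x,\tilde y)=1$, then $y\sim\tilde y$.*

We place the cuts at occurrences of $u$.

*Proof of Proposition 10.* Let $\rho>0$ be small. Constants in $O(\cdot)$ depend only on $\theta$.

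*The cutting.* The chain is irreducible and $R_u\neq0$. So from every state, $u$ occurs within $k+|u|$ steps with positive probability. Choose $L\ge|u|$ such that, from every state, the next $L$ public signals avoid $u$ with probability at most $\rho$. Take $m\ge2L/\rho$.

Divide time into $\lfloor T/m\rfloor$ blocks of length $m$ and a remainder. Call a block *good* if $u$ occurs among its first $L$ letters and also among its last $L$ letters. Whatever happened before it, a block fails to be good with probability at most $2\rho$. By Azuma's inequality, more than a fraction $3\rho$ of the blocks fail with probability at most $\exp(-\rho^2\lfloor T/m\rfloor/2)$. Discard these public histories.

In each good block choose one such occurrence at either end. The interval from the start of the first to the end of the second is a piece, called a *core*. Every other time step is a piece by itself. There are at most $\rho T$ cores. For large $T$, the number of other pieces is at most

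$$2LT/m+3\rho T+m\le5\rho T.$$

*The weight of a core.* Put $\xi:=\lambda^{|u|}$. By (3), for every state $s$ we have, entrywise,

$$\xi\max_xM_u(x,\cdot)\le M_u(s,\cdot)\le\xi^{-1}\sum_xM_u(x,\cdot),$$

where $x$ ranges over the recurrent states with $J(s,x)=1$. The same holds for columns.

The word $v$ of a core begins and ends with disjoint copies of $u$. So if $M_v(s,s')>0$, there are recurrent states $x,x'$ with $J(s,x)=J(x',s')=1$ and

$$\xi^2M_v(x,x')\le M_v(s,s')\le k^2\xi^{-2}M_v(x,x').$$

Equivalent states have equal rows and equal columns in $J$. Hence replacing $x$ and $x'$ by equivalent states changes $M_v(x,x')$ by a factor between $\xi^2$ and $\xi^{-2}$.

*The weight of a skeleton.* Fix a skeleton, and choose such states $x_l,x_l'$ for the $l$th core, whose word we now denote by $v_l$. By (2), the logarithm of the joint probability of $z$ and the skeleton is

$$\sum_l\log M_{v_l}(x_l,x_l')+O(\rho T).\tag{4}$$

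We have $R_{v_l}(x_l,x_l')=1$, and $R_{v_l}$ has the form required in Lemma 15(b). If $v$ is the word between cores $l$ and $l+1$, we also have $(JR_vJ)(x_l',x_{l+1})=1$. By Lemma 15(b), the class of $x_1$ therefore determines the classes of all $x_l$ and $x_l'$. So it determines (4) up to $O(\rho T)$.

There are at most $k$ classes. Conditioning on $Z=z$ shifts all the logarithms by the same amount. Thus the costs lie in $k$ intervals of length $O(\rho)$. The cutting has at most $6\rho T$ pieces. Taking $\rho$ small enough completes the proof. ∎

## 6 Application: Distributed Runtime Verification

Let $\theta$ describe a faulty system that is watched by $n$ monitors. The monitors cannot communicate, and a shutdown is safe only if all of them trigger it. Separate monitors from [10] agree with high probability. But that guarantee is an average over histories: on a particular history, a monitor may raise its alarm while expecting another to stay silent.

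**Definitions.** A *local monitor* for agent $i$ is a set $W_i\subseteq\Sigma_i^T$ of histories on which she raises an alarm. Local monitors are *$q$-coordinated* if for every $i$ and every possible $x\in W_i$,

$$\Pr(\theta\text{ and }X_j\in W_j\text{ for all }j\mid X_i=x)\ge q.$$

Their *success probability* is $\mathcal P_\theta(X_j\in W_j\text{ for all }j)$.

**Corollary 16.** *Let $\theta$ be irreducible, noisy and identifiable. There is $\gamma>0$ such that for all large $T$ there are $(1-e^{-\gamma T})$-coordinated monitors with success probability at least $1-e^{-\gamma T}$.*

*Proof.* Let $W_i$ be the complement of the set $D_i$ from the proof of Theorem 13, and apply Lemma 9. ∎

Conversely, for any $q$-coordinated monitors, the event that the parameter is $\theta$ and all monitors raise an alarm is $q$-evident. So in the system of Example 7 without losses, every sufficiently well coordinated family has success probability $0$. The agents can repair this themselves: it suffices that each independently erases a small random fraction of her arrivals, keeping no record of them.

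## 7 Conclusions

We have shown that individual learning of an irreducible HMC implies common learning whenever the private signals are noisy. Common learning is then exponentially fast and decidable in polynomial time. It can fail if either hypothesis is dropped, and without noise it is undecidable. The positive results set the error exponent for distinguishing HMCs against the cost of revealing the hidden state at a sparse set of times.

Two questions remain. Our exponent $\gamma$ depends on a hypercontractivity constant for long pieces and may be very small, so one would like an efficiently computable bound. Also, Example 5 leaves open whether common learning is decidable for reducible chains whose signals have full support.

## Appendix A: Proofs of Section 3

**Theorem 6.** *It is undecidable whether a given parameter is commonly learned. This holds even for two agents, two identifiable parameters, and an irreducible aperiodic chain that is the same for both parameters.*

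*Proof.* Given a probabilistic automaton, let $f(v)$ be the probability that it rejects the finite word $v$. Whether $\inf_vf(v)=0$ is the value 1 problem, which is undecidable [8]. We construct a system in which $\theta$ is commonly learned if and only if this infimum is $0$.

*The system.* Let $\theta\in\{1,2\}$ be uniform. At each step both agents see a letter, drawn uniformly from the automaton's alphabet together with a new symbol $\#$. Each $\#$ ends a *round*. Let $v_r$ be the word read in round $r$ before the $\#$. For each agent, an independent hidden copy of the automaton reads $v_r$, starting afresh in each round.

At the end of each round a message is sent with probability $1/2$. If it is sent, a mode is drawn for each agent, uniformly and independently:

- *now*: delivery at the end of this round;
- *late*: delivery at the end of the next round;
- *twice*: delivery at both times.

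If that agent's copy accepts $v_r$, then *late* is changed to *now*. Besides the letter, an agent sees $\theta$ at steps where at least one delivery to her is due, and a blank at all other steps.

The hidden state records the two automaton states, the pending deliveries and the random choices of the current step. Keep only the reachable states. An empty round without a message leads back to the initial configuration and can be repeated. So the chain is irreducible and aperiodic, and it does not depend on $\theta$. Each agent almost surely sees $\theta$ eventually, so both parameters are identifiable.

Let $\tau_i$ be the round of the first delivery to agent $i$, or $\infty$ if there is none by time $T$. Let $j$ denote the other agent.

*Suppose $\inf f=0$.* Given $q<1$, choose $v$ with $f(v)\le1-q$. Let $r^*$ be the last completed round whose word is $v$. Let $E$ be the event that the parameter is $\theta$, that $r^*$ exists, and that $\tau_1,\tau_2\le r^*$. Almost surely $r^*\to\infty$ as $T\to\infty$, so $\mathcal P_\theta(E)\to1$.

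At an outcome in $E$, agent $i$ knows $\theta$ and $r^*$. She also knows that a message was sent in round $r^*$ or earlier. So $\tau_j>r^*$ is possible only if $j$'s copy rejects in round $r^*$. Given the letters, that copy is independent of $X_i$, and it rejects with probability $f(v)$. Hence $E$ is $q$-evident, and $\theta$ is commonly learned.

*Suppose $\inf f=\varphi>0$.* If $\tau_i=\infty$, agent $i$'s posterior is $1/2$. Now fix a history of agent $i$ with $\tau_i=r<\infty$.

The *status* of a round is *none* if no message is sent, and otherwise agent $i$'s final mode. Given the letters, the statuses are independent, and they determine her deliveries. The status *none* has probability $1/2$. Each of *now* and *twice* has probability at least $1/6$.

Condition further on the statuses of all rounds other than $r-1$ and $r$. All rounds before $r-1$ have status *none*. The following choice is then consistent with her history:

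- round $r-1$, if it exists, has status *none*;
- round $r$ has status *twice* if she sees a delivery in round $r+1$, and *now* otherwise.

This choice has prior probability at least $1/12$, and hence posterior probability at least $1/12$. Under it, the first message is sent in round $r$. Agent $j$'s mode for that message is independently *late* with probability $f(v_r)/3$, and in that case $\tau_j>r$.

Therefore $\Pr(\tau_j>\tau_i\mid X_i)\ge\varphi/36$. By Lemma 4, $\theta$ is not commonly learned. ∎

## Appendix B: Proofs of Section 4

**Lemma 8.** *There is $c_0>0$ such that for all large $T$ and all $i$,*

$$\mathcal P_\theta\big(\Pr(\theta\mid X_i)<1-e^{-c_0T}\big)\le e^{-2c_0T}.$$

*Proof.* By [10, Theorem 5], there is $c_0>0$ such that for all $i$, all $\theta'\ne\theta$ and all large $T$, some set $W$ satisfies

$$\mathcal P_\theta(X_i\notin W)\le e^{-5c_0T}\quad\text{and}\quad\mathcal P_{\theta'}(X_i\in W)\le e^{-5c_0T}.$$

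Consider the histories $x$ with $\mathcal P_{\theta'}(X_i=x)>e^{-2c_0T}\mathcal P_\theta(X_i=x)$. Those in $W$ have total $\mathcal P_\theta$-probability at most $e^{-3c_0T}$, and those outside $W$ at most $e^{-5c_0T}$. Take the union over $\theta'$. Outside a set of probability at most $2|\Theta|e^{-3c_0T}$, Bayes' rule gives

$$1-\Pr(\theta\mid X_i)\le e^{-2c_0T}/\Pr(\theta).$$

The claim follows for large $T$. ∎

For completeness we include a proof of the inequality of Ahlswede and Gács.

*Proof of Lemma 11.* Consider one pair $(Y,Y')$, and let $Kg:=\mathbb E(g(Y')\mid Y)$. If $\|Kg\|_2=\|g\|_2$, then $g(Y')$ is a function of $Y$, so $g$ is constant by connectivity. Since the space is finite-dimensional, there is $\rho<1$ such that every $g$ with mean $1$ satisfies

$$\|Kg\|_2^2\le1+\rho\operatorname{Var}g.$$

Near the constant function $1$ we have, uniformly for $p\in[1,2]$,

$$\|g\|_p^2=1+(p-1)\operatorname{Var}g+O\big((\operatorname{Var}g)^{3/2}\big).$$

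So $\|Kg\|_2\le\|g\|_p$ holds on a fixed open neighborhood of $1$ for all $p\in[(3+\rho)/2,\,2]$. The remaining nonnegative functions of mean $1$ form a compact set, on which the inequality is strict for $p=2$. Hence, for some $p<2$, it holds for all nonnegative $g$. One value of $p$ serves all of the finitely many laws.

For two independent pairs, Minkowski's inequality with $p\le2$ gives

$$\|(K_1\otimes K_2)g\|_2\le\big\|\|K_2g\|_{L^p(Y_1')}\big\|_{L^2(Y_2)}\le\big\|\|K_2g\|_{L^2(Y_2)}\big\|_{L^p(Y_1')}\le\|g\|_p.$$

By induction this extends to any number of pairs. Apply it to the indicator of $V$, and use the Cauchy–Schwarz inequality with the indicator of $U$. This gives the claim with $\kappa=1/p-1/2$. ∎

## Appendix C: Proofs of Section 5

**Lemma 15.** *There is a nonempty word $u$ such that $J:=R_u$ is nonzero, $J^2=J$, and:*

*(a) on the recurrent states, $J$ is an equivalence relation $\sim$;*

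*(b) if $g=JR_vJ$ for a possibly empty word $v$, and $x,\tilde x,y,\tilde y$ are recurrent with $x\sim\tilde x$ and $g(x,y)=g(\tilde x,\tilde y)=1$, then $y\sim\tilde y$.*

*Proof.* The matrices $R_v$ for nonempty $v$ form a finite semigroup. Every element has an idempotent power. This power is nonzero if the element has a $1$ on its diagonal, and such elements exist by irreducibility.

Order the idempotents by $J'\le J$ if $JJ'J=J'$. Let $J=R_u$ be minimal among the nonzero ones. The matrices $JR_vJ$, with $v$ possibly empty, form a finite monoid with identity $J$.

We claim that every nonzero $g$ in this monoid is invertible. By (3), $g(x,y)=1$ for some recurrent $x,y$. By irreducibility, the monoid contains some $h$ with $h(y,x)=1$. Then $(gh)(x,x)=1$, so the idempotent power of $gh$ is nonzero. It lies below $J$ and therefore equals $J$. Thus $g$ has a right inverse. In a finite monoid this implies that $g$ is invertible and that $g^r=J$ for some $r\ge1$.

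(a) Only symmetry needs proof. Let $x,y$ be recurrent with $J(x,y)=1$. Choose $h$ in the monoid with $h(y,x)=1$. From $h=hJ$ we get $h(y,y)=1$. Hence $h^r(y,x)=1$ for all $r\ge1$, and so $J(y,x)=1$.

(b) From $g=Jg$ we get $g(x,\tilde y)=1$. Let $g'$ be the inverse of $g$. Since $(gg')(x,x)=1$, column $x$ of $g'$ is nonzero. By $g'=Jg'$ and (3), there is a recurrent $t$ with $g'(t,x)=1$. Now $J=g'g$ gives $J(t,y)=J(t,\tilde y)=1$. By (a), $y\sim\tilde y$. ∎
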